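\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\rk}{\operatorname{rk}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cD}{\mathcal{D}}

\begin{document}
\title{Kazhdan--Lusztig polynomials of almost all matroids are real-rooted}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that for all but a vanishing proportion of the matroids on $n$ elements, the Kazhdan--Lusztig polynomial has the largest possible degree, and both it and the $Z$-polynomial have only simple negative zeros. The proof starts from the skew Young tableau formula for uniform matroids and measures the effect of removing bases. It does not assume the conjecture that almost all matroids are sparse paving.
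\end{abstract}
\maketitle

\section{Introduction}
Let $M$ be a loopless matroid. For a flat $F$, write $M^F$ for the localization and $M_F$ for the contraction, and let $\chi$ denote the characteristic polynomial. Elias, Proudfoot, and Wakefield \cite{EPW} attached to $M$ its Kazhdan--Lusztig polynomial $P_M(t)$, which is determined by three requirements:
\begin{enumerate}
\item $P_M(t)=1$ when $\rk M=0$.
\item $\deg P_M(t)<\frac12\rk M$ when $\rk M>0$.
\item $t^{\rk M}P_M(t^{-1})=\sum_F\chi_{M^F}(t)P_{M_F}(t)$, where $F$ runs over the flats.
\end{enumerate}
The $Z$-polynomial of Proudfoot, Xu, and Young \cite{PXY} is $Z_M(t)=\sum_Ft^{\rk F}P_{M_F}(t)$.

It was conjectured that $P_M$ is log-concave \cite{EPW}, and that $P_M$ and $Z_M$ are real-rooted \cite{GPY,PXY}. Cheng and Liu \cite{CL} recently found matroids for which $P_M$ is not even unimodal. This leaves the question of whether such matroids are typical or exceptional. The strongest evidence so far concerns sparse paving matroids, for which Zhang \cite{Zh} proved that $P_M$ is real-rooted and Xie and Zhang \cite{XZ} proved that $Z_M$ is real-rooted. These matroids are conjectured to predominate \cite{MNWW}, but this is only known on a logarithmic scale \cite{PvdP1}, which does not give a positive proportion. Accordingly, even unimodality was known only for logarithmically almost all matroids \cite{XZZ}. The goal of this paper is to answer the question.

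We say that \emph{almost all} matroids have a property if the proportion of matroids on $[n]=\{1,\dots,n\}$ having it tends to $1$. Our main result is the following.

\begin{theorem}\label{thm:main}
Almost all matroids $M$ have the following properties, where $d=\rk M$.
\begin{itemize}
\item[(a)] $P_M$ has degree $\lfloor (d-1)/2\rfloor$, and its zeros are simple and negative. Counting from the origin, the $k$th zero is $-\frac14\tan^2\vartheta$ for some $\vartheta=k\pi/d+O(1/d)$.
\item[(b)] $Z_M$ has $d$ simple negative zeros.
\end{itemize}
\end{theorem}

By Newton's inequalities, both polynomials are then log-concave for almost all matroids. The statement about the degree says that almost all matroids are \emph{non-degenerate}. Ferroni and Vecchi \cite{FV} had reduced this to a conjecture on free bases from \cite{BPvdP}.

We build on an idea of Lee, Nasr, and Radcliffe \cite{LNR}. They showed that the coefficients of $P_M$ for a uniform matroid count skew Young tableaux, and that removing $\rho$ disjoint bases subtracts $\rho$ copies of one fixed correction. This was extended to sparse paving, paving, and split matroids in \cite{LNR2,FV,FNV,FS}. We show that four fixed corrections suffice for the class below, in which the removed bases may overlap in complicated ways.

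\begin{definition}
A matroid of rank $d$ is \emph{shallow} if every $(d-2)$-set is independent, every $(d+2)$-set is spanning, and every $d$-set has rank at least $d-1$.
\end{definition}

\begin{theorem}\label{thm:shallow}
For sufficiently large $n$, every shallow matroid on $n$ elements whose rank $d$ satisfies $n/3\le d\le 2n/3$ has properties {\rm(a)} and {\rm(b)}.
\end{theorem}

The paper is arranged as follows. In section \ref{sec:tab}, we put the tableau counts in a form suited to estimates. In section \ref{sec:remove}, we compute the polynomials of a shallow matroid. Section \ref{sec:zeros} proves Theorem \ref{thm:shallow}. Lastly, section \ref{sec:almost} gives a counting argument showing that Theorem \ref{thm:shallow} applies to almost all matroids, which proves Theorem \ref{thm:main}.

\section{Skew Young Tableaux and Uniform Matroids}\label{sec:tab}

Let $M$ have rank $d$. Since $Z_M$ is palindromic \cite{PXY}, there is a polynomial $\gamma_M$ of degree at most $d/2$ with
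\[Z_M(t)=(1+t)^d\,\gamma_M\bigl(t/(1+t)^2\bigr).\]
Both $P_M$ and $\gamma_M$ depend only on the simplification of $M$, are multiplicative over direct sums, and equal $1$ in rank one. We treat them together. Throughout, either
\[f(M)=P_M\ \text{ and }\ D=d-1,\qquad\text{or}\qquad f(M)=\gamma_M\ \text{ and }\ D=d.\]
In both cases $\deg f(M)\le D/2$.

Let $\tau(M)$ be the coefficient of $t^{(d-1)/2}$ in $P_M$, taken to be $0$ for even $d$. We will use the deletion formula of Braden and Vysogorets \cite[Theorem 2.8]{BV}. If $M$ is simple and $e$ is not a coloop, then
\begin{equation}\label{eq:del}
f(M)=f(M\setminus e)-\epsilon\, tP_{M_{\{e\}}}+\sum_F\tau(M_{F\cup e})\,t^{(d-\rk F)/2}f(M^F).
\end{equation}
Here $\epsilon=1$ for $P$ and $\epsilon=0$ for $\gamma$, and the sum is over the flats $F\not\ni e$ for which $F\cup e$ is a flat. (The formula for $\gamma$ is a rewriting of their formula for $Z$.)

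Write $U_{m,d}$ for the uniform matroid of rank $d$ on $m+d$ elements. Consider a skew shape with $i+1$ columns sharing two rows. The first column has height $a$ and extends downward, the last has height $b$ and extends upward, and the others have height $2$. Let $SkYT(a,i,b)$ be the set of its standard fillings. By \cite{LNR} and \cite{GLXYZ}, for $m\ge1$ and $1\le i<d/2$,
\begin{equation}\label{eq:skyt}
[t^i]P_{U_{m,d}}=\#SkYT(m+1,i,d-2i+1)=\frac1{d-i}\binom{m+d}{i}\sum_{h=0}^{m-1}\binom{d-i+h}{h+i+1}\binom{i-1+h}{h}.
\end{equation}
We will compare all coefficients with the numbers
\[G_D(i)=\frac{D!}{(D-2i)!\,i!\,(i-1)!}\qquad(1\le i\le D/2).\]

\begin{lemma}\label{lem:uniform}
For $m\ge1$ and $1\le i\le D/2$,
\[[t^i]f(U_{m,d})=G_D(i)\sum_{j=1}^m\frac{a_j(i)}{(i+j-1)(i+j)},\]
where
\[a_j(z)=\frac{(m+d)!}{(d-1)!\,(j-1)!\,(d-z)\prod_{r=j}^m(d-z+r)}\ \text{ for }P,\qquad a_j(z)=\binom{d+j-1}{d}\ \text{ for }\gamma.\]
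\end{lemma}
\begin{proof}
For $P$, expand the binomial coefficients in \eqref{eq:skyt} and put $j=h+1$. For $\gamma$, equation \eqref{eq:del} gives
\[[t^i]\bigl(\gamma_{U_{j,d}}-\gamma_{U_{j-1,d}}\bigr)=\binom{d+j-1}{d-2i}\tau(U_{j,2i-1}).\]
By \eqref{eq:skyt}, $\tau(U_{j,2i-1})$ counts the standard tableaux with one column of height $j+1$ and $i-1$ columns of height $2$. (This is also true for $i=1$.) The hook length formula gives
\[\tau(U_{j,2i-1})=\frac{(j+2i-1)!}{(j-1)!\,i!\,(i-1)!\,(i+j-1)(i+j)}.\]
Now sum over $j$, starting from $\gamma_{U_{0,d}}=1$.
\end{proof}

The four corrections will be $\delta_1$, $\delta_2$, $\delta'$, and $tA_{d-2}$, where
\[A_r=f(U_{1,r}),\qquad \delta_k=f(U_{k,d})-f(U_{k,d-1}),\qquad \delta'=A_{d-1}-A_{d-2}.\]
They have no constant term. We use Lemma \ref{lem:uniform} with $m=1,2$ and the identity $G_{D-1}(i)=G_D(i)(D-2i)/D$. For $d\ge5$, these give the following values for the coefficient of $t^i$ divided by $G_D(i)$. Here $b=d-i$.
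\begin{equation}\label{eq:table}
\renewcommand{\arraystretch}{2.2}
\begin{array}{c|c|c}
 & f=\gamma & f=P\\ \hline
\delta_1 & \dfrac{2}{d(i+1)} & \dfrac{2d}{(i+1)(b^2-1)}\\
\delta_2 & \dfrac{2}{d(i+1)}+\dfrac{2i+1}{(i+1)(i+2)} & \dfrac{d(d+1)}{b(b+1)(i+1)(i+2)}\Bigl(2i+1+\dfrac2{b+2}+\dfrac{2(i+1)}{b-1}\Bigr)\\
\delta' & \dfrac{2(d-2i)}{d(d-1)(i+1)} & \dfrac{2(d-2i-1)}{(i+1)b(b-2)}\\
tA_{d-2} & \dfrac1{d(d-1)} & \dfrac1{b(b-1)}
\end{array}
\end{equation}

\section{Removing Bases}\label{sec:remove}

In this section $M$ is a shallow matroid of rank $d\ge5$ on $E=[n]$, with $m=n-d\ge3$. Call a circuit \emph{short} if it has $d-1$ elements, and a hyperplane \emph{long} if it has $d+1$ elements. By the definition of shallow, the dependent flats other than $E$ are the short circuits, the hyperplanes with $d$ elements, and the long hyperplanes. A hyperplane with $d$ elements is either a circuit-hyperplane or a short circuit plus one element.

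Let $h_1$ and $h_2$ be the numbers of hyperplanes with $d$ and $d+1$ elements. Let $\nu$ be the number of short circuits, and let $\kappa$ be the number of pairs $C\subset H$ with $C$ a short circuit and $H$ a long hyperplane. The hyperplanes containing $C$ partition $E\setminus C$. Hence the number $\lambda$ of circuit-hyperplanes satisfies
\begin{equation}\label{eq:h1}
h_1=\lambda+(m+1)\nu-2\kappa.
\end{equation}

\begin{prop}\label{prop:formula}
We have
\[f(M)=f(U_{m,d})-(h_1-\nu)\delta_1-h_2\delta_2-\nu\delta'+\bigl((m-1)\nu-\kappa\bigr)tA_{d-2}.\]
\end{prop}
\begin{proof}
The polynomials $P$ and $Z$ are valuative \cite{AS,FS}. By \cite{DF}, $f$ therefore extends linearly to the span of the indicator functions of base polytopes of rank $d$ matroids on $E$. As in \cite{FS}, we cut pieces off the base polytope $\Delta$ of $U_{m,d}$.

\emph{The pieces.} For $x\in\Delta$, say that $S\subseteq E$ is \emph{violated} if $x(S)>\rk S$, where $x(S)=\sum_{e\in S}x_e$. Then $x$ lies in the base polytope of $M$ exactly when no short circuit, circuit-hyperplane, or long hyperplane is violated. Suppose $x$ violates $p$ short circuits and $q$ hyperplanes of these two kinds. Independent sets and spanning sets are never violated. By submodularity, if two sets are violated, then so is their union or their intersection. This has three consequences.
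\begin{itemize}
\item The union of two violated short circuits is a violated long hyperplane.
\item The intersection of two violated hyperplanes is a violated short circuit.
\item Every violated short circuit lies in every violated hyperplane.
\end{itemize}
It follows that $p=1$ or $q=1$, unless $p=q=0$. So $1-p-q+pq$ is the indicator function of the base polytope of $M$. Also, $pq$ counts the violated pairs $C\subset H$. It remains to evaluate $f$ on the part of $\Delta$ where one hyperplane, one circuit, or one pair is violated.

\emph{A hyperplane $H$ with $d-1+k$ elements.} The polytope $x(H)\ge d-1$ belongs to a matroid with simplification $U_{k,d}$. Its facet $x(H)=d-1$ belongs to the direct sum of $U_{k,d-1}$ and a matroid of rank one. The value is therefore $\delta_k$.

\emph{A short circuit $C$.} For a set $\Lambda$ of size $p\ge2$ disjoint from $C$, let $Y_p$ be the matroid on $C\cup\Lambda$ whose bases are the $d$-sets with at most two elements in $\Lambda$. The value of $f$ on the part of its polytope where $x(C)>d-2$ is
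\[y_p=f(Y_p)-A_{d-2}f(U_{p-2,2}).\]
We need $y_{m+1}$. Since $Y_2=U_{1,d}$, we have $y_2=\delta_1+\delta'$.

Cut the polytope of $Y_{p+1}$ along $x_e+x_{e'}=1$, where $e,e'\in\Lambda$ are distinct. Up to parallel elements, one side is $Y_p$, and the other is the parallel connection of a $d$-element circuit and a triangle. The common facet has value $A_{d-1}$. Apply \eqref{eq:del} to the base point of the parallel connection. Every contraction in the sum is a direct sum of two matroids of positive rank, so its $\tau$ is $0$. Thus the parallel connection has value $A_d-\epsilon tA_{d-2}$. Since $f(U_{p-1,2})-f(U_{p-2,2})=(1-\epsilon)t$, we get $y_{p+1}-y_p=\delta_1-tA_{d-2}$. Therefore
\[y_p=(p-1)\delta_1+\delta'-(p-2)tA_{d-2}.\]

\emph{A pair $C\subset H$.} The polytope $x(C)\ge d-2$, $x(H)\ge d-1$ belongs to $Y_3$, with one element replaced by the parallel class $E\setminus H$. The part where $x(C)>d-2$ and $x(H)=d-1$ has value $A_{d-1}-A_{d-2}$. So the value for the pair is $y_3-\delta'=2\delta_1-tA_{d-2}$.

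Altogether, $f(M)=f(U_{m,d})-\lambda\delta_1-h_2\delta_2-\nu y_{m+1}+\kappa(2\delta_1-tA_{d-2})$, and \eqref{eq:h1} finishes the proof.
\end{proof}

Next we bound the multiplicities. Put $N=\binom n{d-1}$.

\begin{lemma}\label{lem:counts}
Suppose $n/3\le d\le 2n/3$ and $n$ is large. Then $h_1,\kappa=O(N/d)$, $\nu=O(N/d^2)$, and $h_2\le 2N/(d^2-1)$. Moreover, $[t]f(M)\ge N/(2d^2)$.
\end{lemma}
\begin{proof}
The short circuits in a long hyperplane $H$ have disjoint complements in $H$, since no $d$-set has rank $d-2$. So there are at most $(d+1)/2$ of them, and $M^H$ has at least $(d^2-1)/2$ bases. A hyperplane with $d$ elements has at least $d-1$ bases. Each independent $(d-1)$-set spans exactly one hyperplane, so
\[(d-1)h_1+\tfrac12(d^2-1)h_2\le N.\]
Also $2\kappa\le(d+1)h_2$, and $(m+1)\nu\le h_1+2\kappa$ by \eqref{eq:h1}. This proves the upper bounds.

The number $W$ of hyperplanes is at least $(N-\nu)/\binom{d+1}2\ge N/d^2$. Finally, $[t]P_M=W-n$ by \cite{EPW}, and $[t]\gamma_M=W-d$, while $N$ grows exponentially with $n$.
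\end{proof}

\section{Proof of Theorem \ref{thm:shallow}}\label{sec:zeros}

We will find $\lfloor D/2\rfloor$ sign changes of $f(M)$ on the negative axis. All estimates in this section are uniform over the shallow matroids with $n/3\le d\le2n/3$, as $n\to\infty$. As in \cite{Zh}, we express our polynomials as rational functions of $\Theta=t\frac{d}{dt}$ applied to one fixed polynomial. Here $\eta(\Theta)$ multiplies the coefficient of $t^i$ by $\eta(i)$.

\subsection{Useful Estimates}\leavevmode

Let $\ii=\sqrt{-1}$. For a polynomial $F$ of degree at most $D/2$, put
\[T_F(\vartheta)=\cos^D\vartheta\cdot F\bigl(-\tfrac14\tan^2\vartheta\bigr).\]
This is a linear combination of the functions $e_j=e^{\ii(D-2j)\vartheta}$ with $0\le j\le D$. The norm of such a combination is the sum of the absolute values of its coefficients, and we let $\|F\|$ be the norm of $T_F$. In particular $|T_F(\vartheta)|\le\|F\|$. Set
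\[L(t)=\sum_{0\le i\le D/2}\frac{D!}{(D-2i)!\,i!^2}\,t^i,\qquad G=\Theta L=\sum_{1\le i\le D/2}G_D(i)t^i.\]
Let $\mathbb D$ be the disc $|z-D/4|\le 3D/10$. A function is \emph{tame} if it is analytic on $\mathbb D$, real on the real axis, and $O(1)$ on $\mathbb D$.

\begin{lemma}\label{lem:norm}
Let $\eta$ be tame.
\begin{itemize}
\item[(i)] $\|1\|=\|L\|=1$.
\item[(ii)] The operators $\eta(\Theta)$, $(\Theta+j)^{-1}$, and $\Theta(\Theta+j)^{-1}$ have norm $O(1)$, uniformly for $j\ge1$.
\item[(iii)] Let $0\le\vartheta\le\pi/2$, $w=e^{-2\ii\vartheta}$, and $z=D(1-w)/4$. There is a positive number $c_D$ of order $\sqrt D$ such that
\[T_{\eta(\Theta)G}(\vartheta)=c_D\operatorname{Re}\bigl(e^{\ii D\vartheta}\sqrt{1-w}\;\eta(z)\bigr)+O(1).\]
\end{itemize}
\end{lemma}
\begin{proof}
(i) The binomial theorem gives Laplace's integral
\[T_L=\frac1\pi\int_0^\pi(\cos\vartheta+\ii\sin\vartheta\cos u)^D\,du=\frac1\pi\int_0^\pi\bigl(e^{\ii\vartheta}\cos^2\tfrac u2+e^{-\ii\vartheta}\sin^2\tfrac u2\bigr)^D\,du.\]
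So $T_L$ has non-negative coefficients, and they sum to $T_L(0)=1$. The same is true of $T_1=\cos^D\vartheta$.

(ii) By the chain rule, $T_{\Theta F}=\frac D4(1+\cD)T_F$, where $\cD=\frac{\sin2\vartheta}{D}\frac{d}{d\vartheta}-\cos2\vartheta$. One computes
\begin{equation}\label{eq:urn}
\cD e_j=-\tfrac jD\,e_{j-1}-\bigl(1-\tfrac jD\bigr)e_{j+1},
\end{equation}
so $\cD$ has norm at most $1$. A geometric series gives $\|(\Theta+j)^{-1}\|\le1/j$, and hence $\|\Theta(\Theta+j)^{-1}\|\le2$. By Cauchy's estimate, $\eta(z)=\sum_k\eta_k(4z/D-1)^k$ with real $\eta_k=O((5/6)^k)$. Thus $\eta(\Theta)$ acts as $\sum_k\eta_k\cD^k$, which has norm $O(1)$.

(iii) This is a version of Darboux's method. The quotient $G_D(i)/(D(D-1))$ is $\binom{D-2}{2i-2}$ times the $(i-1)$st Catalan number. The Catalan generating function therefore gives
\[\sum_{D\ge2}\frac{T_G(\vartheta)}{D(D-1)}\,u^D=\frac12\Bigl(1-u\cos\vartheta-\sqrt{(1-ue^{\ii\vartheta})(1-ue^{-\ii\vartheta})}\Bigr).\]
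Writing $\sqrt{1-u}=\sum\beta_ju^j$, we get $T_G=-\frac12D(D-1)\sum_j\beta_j\beta_{D-j}e_j$. For $j\ge1$, the number $-\beta_j$ is positive and of order $j^{-3/2}$. Also $\beta_{D-j}/\beta_D=1+O(j/D)$ for $j\le D/2$. Put $c_D=-D(D-1)\beta_D$. Pairing $j$ with $D-j$ gives
\[T_G=\operatorname{Re}\sum_{j\le D/2}b_je_j,\qquad b_j=c_D\beta_j\bigl(1+O(j/D)\bigr).\]
The sums $\sum_{j\le D/2}|b_j|(j+1)/D$ and $c_D\sum_{j>D/2}|\beta_j|$ are both $O(1)$. In particular,
\[\sum_{j\le D/2}b_je_j=c_De^{\ii D\vartheta}\sqrt{1-w}+O(1).\]

By \eqref{eq:urn}, $\cD e_j+e_{j+1}$ has norm at most $2j/D$ for $j<D$, and $e_{j+1}=we_j$. Iterating, we find $\cD^ke_j=(-w)^ke_j+O(k(j+k)/D)$ for every $\vartheta$. (This is trivial when $j+k>D$.) Hence
\[\sum_k\eta_k\cD^ke_j=\eta(z)e_j+O\bigl((j+1)/D\bigr).\]
Multiply by $b_j$, sum over $j\le D/2$, and take real parts.
\end{proof}

\subsection{The Main Term}\leavevmode

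Let $F=(d^2/N)f(M)$, and write $[t^i]F=R(i)G_D(i)$ for $1\le i\le D/2$. Put $\zeta=z$ when $f=P$, and $\zeta=0$ when $f=\gamma$. Define
\[\psi_0(z)=\left(\frac{dm}{(d-\zeta)(m+z)}\right)^2,\qquad p_1=\frac{dh_1}N,\qquad p_2=\frac{d^2h_2}{2N},\qquad p_0=1-p_1-p_2.\]

\begin{lemma}\label{lem:main}\leavevmode
\begin{itemize}
\item[(i)] There is a tame function $\psi$ with $\psi=\psi_0+o(1)$ on $\mathbb D$ and $\|F-\psi(\Theta)G\|=O(1)$.
\item[(ii)] We have $R(i)=O(1)$ for all $i$. For each fixed $i$,
\[R(i)=p_0+p_1\frac{i-1}{i+1}+p_2\frac{i(i-1)}{(i+1)(i+2)}+o(1).\]
\end{itemize}
\end{lemma}
\begin{proof}
We go through the terms of Proposition \ref{prop:formula}. By Lemma \ref{lem:uniform}, the uniform matroid contributes $\sum_{j=1}^m v_j(z)/((z+j-1)(z+j))$ to $R(z)$, where $v_j=d^2a_j/N$. These functions satisfy
\[v_m=\frac{d^2m(m+1)}{(d-\zeta)(n-\zeta)},\qquad \frac{v_j}{v_{j+1}}=\frac j{d-\zeta+j}.\]
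On $\mathbb D$ we have $-d/20\le\operatorname{Re}z\le 11d/20$. Since $m\le2d$, the last ratio has modulus at most $5/6$, and so $v_j=O(d^2(5/6)^{m-j})$.

Let $\psi$ be the sum of the terms with $j>m/2$. Since $m\ge d/2$, their denominators have order $d^2$ on $\mathbb D$, so $\psi$ is tame. Comparing with a geometric series gives
\[\psi(z)=\frac{v_m}{(m+z)^2}\Bigl(1-\frac m{n-\zeta}\Bigr)^{-1}+o(1)=\psi_0(z)+o(1).\]
For $j\le m/2$, the function $v_j$ is exponentially small on $\mathbb D$. These terms therefore contribute $o(1)$ to each $R(i)$. By Lemma \ref{lem:norm} and $G=\Theta L$, they also contribute $o(1)$ to the norm. (For $j=1$, use $\Theta^{-1}G=L-1$.) The constant term $d^2/N$ of $F$ is negligible too.

Now take an entry of \eqref{eq:table}, with $z$ in place of $i$, and multiply it by $d^2/N$ and by its multiplicity in Proposition \ref{prop:formula}. By Lemma \ref{lem:counts}, the result is $O(1)$ for $1\le z\le D/2$. After a further multiplication by $z$, it is a sum of boundedly many terms, each a tame function times at most two of the factors
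\[\frac z{z+1},\quad\frac z{z+2},\quad\frac1{z+1},\quad\frac1{z+2}.\]
Since $G=\Theta L$, Lemma \ref{lem:norm} shows that each correction contributes $O(1)$ to the norm. This proves (i) and the first claim of (ii).

For fixed $i$ we have $\psi_0(i)=1+o(1)$. The corrections involving $\nu$ and $\kappa$ contribute $O(1/d)$ to $R(i)$. Those involving $h_1$ and $h_2$ contribute
\[-\frac{2p_1}{i+1}-\frac{2p_2(2i+1)}{(i+1)(i+2)}+o(1).\]
Adding these gives the formula in (ii).
\end{proof}

\subsection{Counting Sign Changes}\leavevmode

We construct points $0=\vartheta_0<\vartheta_1<\dots<\vartheta_{\lfloor D/2\rfloor}\le\pi/2$ such that $T_F(\vartheta_k)$ has sign $(-1)^k$. There are three cases.

\emph{Large $k$.} Let $z=D(1-w)/4$ as in Lemma \ref{lem:norm}. Since $1-w=2\sin\vartheta\,e^{\ii(\pi/2-\vartheta)}$, Lemmas \ref{lem:norm} and \ref{lem:main} give
\[T_F(\vartheta)=c_D\sqrt{2\sin\vartheta}\,\bigl(|\psi_0(z)|\cos\varphi(\vartheta)+o(1)\bigr)+O(1),\]
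where
\[\varphi(\vartheta)=(D-\tfrac12)\vartheta+\tfrac\pi4-2\arg(m+z)-2\arg(d-\zeta).\]
Here $|\psi_0(z)|$ is bounded away from $0$. The two arguments vanish at $\vartheta=0$ and $\vartheta=\pi/2$, and their derivatives are $O(1)$. Thus $\varphi$ increases from $\pi/4$ to $D\pi/2$, and $\varphi(\vartheta)=D\vartheta+\pi/4+O(\vartheta)$. The solution of $\varphi(\vartheta)=k\pi$ satisfies
\[\vartheta=(k-\tfrac14)\frac\pi D\bigl(1+O(1/D)\bigr),\]
and at this point $c_D\sqrt{\sin\vartheta}$ has order $\sqrt k$. So there is a constant $k_0$ such that, for large $n$, this solution can serve as $\vartheta_k$ whenever $k_0\le k\le D/2$.

\emph{The range $2\le k<k_0$.} We use standard facts about the Bessel functions $J_r$, for which see \cite{Wat}. For fixed $\xi>0$, Lemma \ref{lem:main}(ii) and the bound $G_D(i)\le D^{2i}/(i!(i-1)!)$ allow us to pass to the limit term by term. This gives
\begin{align*}
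T_F(\xi/D)&=\sum_{i\ge1}\frac{(-\xi^2/4)^i}{i!\,(i-1)!}\Bigl(p_0+p_1\frac{i-1}{i+1}+p_2\frac{i(i-1)}{(i+1)(i+2)}\Bigr)+o(1)\\
&=\frac\xi2\bigl(-p_0J_1(\xi)+p_1J_3(\xi)+p_2J_4'(\xi)\bigr)+o(1).
\end{align*}
Let $\xi_1<\xi_2<\cdots$ be the positive zeros of $J_2$. At such a zero, the Bessel recurrences give $J_1=-J_3$, $J_3=-J_2'$, and $J_4'=(1-24/\xi^2)J_3$. Therefore
\[T_F(\xi_{k-1}/D)=-\frac{\xi_{k-1}}2J_2'(\xi_{k-1})\Bigl(1-\frac{24p_2}{\xi_{k-1}^2}\Bigr)+o(1).\]
We have $\xi_1>5$, and $p_2\le1+o(1)$ by Lemma \ref{lem:counts}. So the last factor is at least $1/25-o(1)$. As $J_2'(\xi_{k-1})$ has sign $(-1)^{k-1}$, we may take $\vartheta_k=\xi_{k-1}/D$. Since $\xi_r=(r+\frac34)\pi+o(1)$ as $r\to\infty$, choosing $k_0$ large ensures that $\vartheta_{k_0-1}<\vartheta_{k_0}$.

\emph{The cases $k=0,1$.} We have $T_F(0)=d^2/N>0$. Take $\vartheta_1=D^{-5}$, and let $t=-\frac14\tan^2\vartheta_1$. By Lemma \ref{lem:counts}, the linear term of $F(t)$ is at most $-D^{-10}/8$. All other terms add up to $O(D^{-16})$. Hence $T_F(\vartheta_1)<0$.

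It follows that $T_F$ vanishes in each interval $(\vartheta_{k-1},\vartheta_k)$. So $f(M)$ has $\lfloor D/2\rfloor$ distinct negative zeros, and by its degree bound it has no others. Since $\vartheta_k=k\pi/d+O(1/d)$, the case $f=P$ gives (a).

Each negative zero $u$ of $\gamma_M$ gives two distinct negative solutions of $t/(1+t)^2=u$, neither equal to $-1$. For odd $d$, the polynomial $Z_M$ also vanishes at $-1$. This accounts for $d$ distinct zeros and gives (b). \qed

\section{The Non-Bases of Almost All Matroids}\label{sec:almost}

Fix an integer $\ell\ge50$, to be specified in the last subsection. Call a matroid on $[n]$ \emph{admissible} if its rank $d$ satisfies $n/3\le d\le2n/3$ and all its circuits and cocircuits have at least $\ell$ elements. Pendavingh and van der Pol proved that almost all matroids have rank $n/2+O(\sqrt n)$ \cite{PvdP1} and girth $\Omega(\log n)$ \cite{PvdP2}. Duality permutes the matroids on $[n]$, so almost all matroids are admissible. The remaining input we need is the following.

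\begin{prop}\label{prop:rare}
For a suitable $\ell$ and all large $n$, the admissible matroids that are not shallow form a proportion at most $2^{1-n}$ of the matroids on $[n]$.
\end{prop}

The plan is to restore a connected set of non-bases to the status of bases, and then remove a few of them again. There will be many ways to do this, and each can be undone with little extra information. Working with components of non-bases, and describing a component by a freely chosen vertex, are ideas from \cite{PvdP1,PvdP2}. Certifying non-bases by nearby circuits and hyperplanes goes back to \cite{BPvdP}. Below, $n$ is large in terms of $\ell$, and logarithms have base $2$.

\subsection{Cliques, Circuits, and Hyperplanes}\leavevmode

The \emph{Johnson graph} has the $d$-subsets of $[n]$ as vertices, two being adjacent when they share $d-1$ elements. A set of vertices is \emph{stable} if it contains no edge. By a \emph{clique} we mean either the set $Q(S)$ of $d$-sets containing a $(d-1)$-set $S$, or the set $Q(T)$ of $d$-subsets of a $(d+1)$-set $T$. Each edge lies in two cliques, and distinct cliques share at most two vertices.

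Let $M$ be admissible of rank $d$. A clique is \emph{full} if it consists of non-bases. This means that $S$ is dependent, or that $T$ is not spanning. Every edge $XY$ between non-bases lies in a full clique, because if $X\cap Y$ is independent, then its closure contains $X\cup Y$.

Fix a component $\Gamma$ of the subgraph induced by the non-bases, with $s\ge2$ vertices. The first lemma is a case of an observation in \cite{PvdP2}.

\begin{lemma}\label{lem:switch}
For every stable set $\cS\subseteq\Gamma$, there is a matroid $M[\cS]$ whose bases are the bases of $M$ together with the members of $\Gamma\setminus\cS$.
\end{lemma}
\begin{proof}
Suppose the exchange axiom fails for $B$, $B'$, and $x\in B\setminus B'$. Then $|B'\setminus B|\ge2$, and the sets $B-x+y$ with $y\in B'\setminus B$ are pairwise adjacent non-bases of $M[\cS]$. They therefore lie in a component $\Gamma'\ne\Gamma$. If $B-x$ is dependent in $M$, then $B\in\Gamma'$. Otherwise $\cl(B-x)$ is a hyperplane containing $B'$. Its $d$-subsets form a connected set of non-bases, so $B'\in\Gamma'$. Both conclusions are false.
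\end{proof}

The \emph{region} of a circuit $C$ is the set of $d$-sets containing it, and its \emph{weight} is $w(C)=d-|C|$. The region of a hyperplane $H$ is the set of its $d$-subsets, and its weight is $w(H)=|H|-d$. A \emph{node} is a circuit or hyperplane of positive weight whose region meets $\Gamma$. The region of a node is a union of full cliques and is contained in $\Gamma$.

Given a set $\K$ of nodes, we use the following terms for a full clique in $\Gamma$.
\begin{itemize}
\item It is \emph{covered} if it is $Q(S)$ with $S$ containing a circuit of $\K$, or $Q(T)$ with $T$ contained in a hyperplane of $\K$.
\item It is \emph{visible} if it is $Q(S)$ with $S$ contained in a hyperplane of $\K$, or $Q(T)$ with $T$ containing a circuit of $\K$.
\item It is \emph{hidden} if it is neither covered nor visible.
\end{itemize}
A vertex is \emph{private} if it lies in exactly one full clique. Matroid duality preserves all of these notions and exchanges the two kinds of cliques.

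\begin{lemma}\label{lem:nodes}
There is a set $\K$ of nodes, of total weight at most $sn^{-6/5}$, such that every hidden clique has at least $n/6$ private vertices.
\end{lemma}
\begin{proof}
For a node $v$, let $\mu(v)$ be the number of sets of rank $d-1$ in its region. Such a set contains one circuit and lies in one hyperplane, so $\sum_v\mu(v)\le2s$. Call $v$ \emph{heavy} if $\mu(v)\ge w(v)n^2/64$, and \emph{ample} if $\mu(v)\ge w(v)n/4$. The heavy nodes have total weight at most $128s/n^2$, and the ample nodes at most $8s/n$. We put all heavy nodes in $\K$.

\emph{A node that is not heavy has weight at most $n^{1/10}$.} By deletion and contraction, a matroid of rank $r$ whose cocircuits have at least $\ell$ elements has at least $\binom{r+\ell-1}{r}$ bases. Apply this to the dual of $M^H$, where $H$ is a hyperplane of weight $w$. A $d$-set contains at most $d$ bases of $M^H$, so $\mu(H)\ge\binom{w+\ell}{\ell-1}/d$. If $w>n^{1/10}$, this exceeds $n^3$, and $H$ is heavy. Circuits are handled by duality.

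Now let $Q(S)\subseteq\Gamma$ be a full clique that the heavy nodes leave hidden. Every hyperplane containing $S$ has at most $d+n^{1/10}$ elements, so it misses at least $n/4$ elements.

\emph{The set $S$ is a circuit.} Suppose instead that $S$ contains a circuit $C$ of weight $a\ge2$. Choose a $(d-1)$-set $S'\supseteq C$ of rank $d-2$ whose closure contains $S$. Pick $x\in S'\setminus C$, then $y\notin\cl(S')$, and then $y'\notin\cl(S'+y)$. The set $S'-x+y+y'$ has rank $d-1$ and contains $C$, and each set arises at most twice. Hence $\mu(C)\ge(a-1)n^2/32\ge an^2/64$. So $C$ is heavy and covers $Q(S)$, a contradiction.

Thus $S$ is a node of weight $1$. It is ample, because $S+y$ has rank $d-1$ for $y\notin\cl(S)$. Every hyperplane node $H\supset S$ is ample as well. Indeed, fix $y\in H\setminus\cl(S)$. The $(d-1)w(H)$ sets $S+y-c+y'$, with $c\in S$ and $y'\in H\setminus(S+y)$, all span $H$.

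If $S+y$ is a hyperplane, then it is a private vertex. Otherwise $y$ lies in a hyperplane node containing $S$. So if $Q(S)$ has fewer than $n/6$ private vertices, then $S$ lies in at least $(n/6)/(n^{1/10}+1)\ge n^{4/5}$ ample hyperplanes. The dual statements hold for the cliques $Q(T)$.

Add each ample node to $\K$ independently with probability $n^{-1/4}$. A clique with fewer than $n/6$ private vertices then stays hidden with probability at most $e^{-\sqrt n}$. If it does, cover it by adding its own ample node $S$ or $T$, which has weight $1$. The expected total weight of $\K$ is at most
\[128sn^{-2}+8sn^{-5/4}+8sn^{-1}e^{-\sqrt n}\le sn^{-6/5}.\qedhere\]
\end{proof}

\subsection{Recovering a Component}\leavevmode

Fix $\K$ as in Lemma \ref{lem:nodes}, and let $g$ be the number of hidden cliques. In the next lemma, the recovery procedures depend only on $n$ and $d$, and $A\ge1$ is an absolute constant that does not depend on $\ell$.

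\begin{lemma}\label{lem:recover}
There are an integer $r\ge g$ and a family $\Sigma$ of at least $(n/6)^g(\ell/2)^{r-g}$ stable subsets of $\Gamma$ with the following properties.
\begin{itemize}
\item[(i)] For each $\cS\in\Sigma$, one can recover $\Gamma$ from $M[\cS]$ and a binary string of length at most $2n+r+A(sn^{-6/5}+g/\ell)\log n$.
\item[(ii)] One can recover $\Gamma$ from a binary string alone, of length at most $2n+A(sn^{-6/5}+r)\log n$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $Y\in\Gamma$. A hyperplane $H\in\K$ is \emph{near} $Y$ if $|Y\setminus H|\le1$. If equality holds, then $Q(Y\cap H)$ is full, since otherwise $Y\cap H$ would span $H$ and $Y$ would be a basis. Dually, a circuit $C\in\K$ is near $Y$ if $|C\setminus Y|\le1$, and if equality holds, then $Q(Y\cup C)$ is full. Call $R\subseteq\Gamma$ \emph{closed} if, for every $Y\in R$, it contains
\begin{enumerate}
\item the region of each node of $\K$ near $Y$, together with the clique just described in the case of equality; and
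\item every hidden clique containing $Y$.
\end{enumerate}

For each visible clique, fix a node of $\K$ that makes it visible. The vertices of the clique outside the region of this node are its \emph{outer} vertices. They correspond to the elements of a cocircuit or a circuit, so there are at least $\ell$ of them. A closed set $R$ contains every covered or hidden clique that it meets. It also contains a visible clique as soon as it contains one of its outer vertices.

\emph{The family $\Sigma$.} Let $R_1$ be the smallest closed set containing some full clique $Q_0\subseteq\Gamma$. If $R_j\neq\Gamma$, connectedness gives a full clique $Q_j$ that meets $R_j$ but is not contained in it. Let $R_{j+1}$ be the smallest closed set containing $R_j\cup Q_j$. The clique $Q_j$ must be visible, and none of its outer vertices is in $R_j$. These vertices are adjacent to $R_j$, so by (1) they lie in no region of a node of $\K$.

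If more than half of the outer vertices of $Q_j$ lie in hidden cliques, we \emph{mark} $Q_j$. In that case at least $\ell/4$ hidden cliques are contained in $R_{j+1}$ but not in $R_j$. So at most $4g/\ell$ cliques are marked.

If $Q_j$ is not marked, let $O_j$ be the set of its outer vertices that lie in no hidden clique. Then $|O_j|\ge\ell/2$. Every full clique through a vertex $X\in O_j$ is visible and has $X$ as an outer vertex. Hence $R_{j+1}$ contains $X$ and all its neighbors in $\Gamma$. It follows that the sets $O_j$ are disjoint, and no edge joins two of them.

Let $\Sigma$ consist of the sets formed by choosing one private vertex from each hidden clique and one vertex from each $O_j$. Let $r$ be their common size. All neighbors in $\Gamma$ of a private vertex lie in its clique, so these sets are stable. Their number is as claimed.

\emph{Recovery.} Let $\cS\in\Sigma$. The string begins with $Q_0$, and we start with $R=Q_0$. As long as $R$ has an unprocessed vertex, we take the lexicographically first one, $Y$, and process it in two steps.
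\begin{itemize}
\item The string \emph{announces} the nodes of $\K$ near $Y$ and the marked cliques through $Y$, omitting those announced earlier. We add to $R$ the sets listed in (1) and the marked cliques through $Y$.
\item We inspect each non-basis $X$ of $M[\cS]$ that is adjacent to $Y$ and has not been inspected before. As $\Gamma$ is a component, $X\in\cS$. One bit of the string selects a full clique among the two cliques through $XY$, and we add it to $R$.
\end{itemize}
The final set $R$ is a union of full cliques in $\Gamma$, and it satisfies (1). It contains every marked clique that it meets, and every member of $\cS$ adjacent to it. If $R$ meets a hidden clique, it therefore contains the chosen private vertex of that clique. Being a union of full cliques, it contains the whole clique. Thus $R$ is closed.

Now $R_1\subseteq R$. If $R_j\subseteq R$, then either $Q_j$ is marked, or the outer vertex chosen from $O_j$ is adjacent to $R$. In both cases $Q_j\subseteq R$, and so $R_{j+1}\subseteq R$. Hence $R=\Gamma$.

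\emph{Length.} The clique $Q_0$ takes $n$ bits, and the inspections take at most $r$ bits. A node of weight $w$ near $Y$ differs from $Y$ in at most $w+2$ elements, so it takes $O(w\log n)$ bits. A marked clique through $Y$ takes $O(\log n)$ bits. With each announcement we also record the number $u$ of vertices processed since the previous one, using $O(\log(2+u))$ bits. These numbers sum to at most $s$. By concavity, for $k$ announcements they take
\[O\bigl(k\log(2+s/k)\bigr)=O\bigl((k+sn^{-2})\log n\bigr)\]
bits in all. This proves (i).

For (ii), fix one $\cS\in\Sigma$ and also announce each of its members, with its bit, at the moment it is inspected. Then $M[\cS]$ is not needed.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\leavevmode

\begin{proof}[Proof of Proposition \ref{prop:rare}]
Choose $\ell$ with $\log(\ell/2)\ge112A+4$. In particular $\ell\ge50$ and $\ell\ge4A$.

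Let $M$ be admissible and not shallow. Then one of the following families consists of non-bases:
\begin{itemize}
\item all sets $S+y+y'$, for some $(d-2)$-set $S$;
\item all sets $T-x-x'$, for some $(d+2)$-set $T$;
\item all sets $X-x+y$, for some $d$-set $X$.
\end{itemize}
Let $\Gamma$ be the component containing this family, and let $2^\sigma$ be the number of stable subsets of $\Gamma$. In each case $\Gamma$ contains an induced copy of the line graph of $K_{a,a}$, with $a=\lfloor n/6\rfloor$. So $\sigma\ge\log a!\ge(n\log n)/7$. Following Graham and Sloane \cite{GS}, the sets with a given sum modulo $n$ form a stable set, so we also have $\sigma\ge s/n$.

We claim there is a family $\Sigma_M$ of stable subsets of $\Gamma$ with the following property. For each $\cS\in\Sigma_M$, there is a string $c$ such that $M[\cS]$ and $c$ determine $\Gamma$, and
\[|c|\ge n,\qquad |\Sigma_M|\ge4^{|c|}.\]
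Let $r$ be as in Lemma \ref{lem:recover}. There are two cases, and one bit of $c$ says which applies. (The term $2n$ in Lemma \ref{lem:recover} leaves room for this bit.)

If $r\log n\le\sigma/(4A)$, let $\Sigma_M$ consist of all stable subsets of $\Gamma$, and use Lemma \ref{lem:recover}(ii). Then
\[|c|\le2n+A\sigma n^{-1/5}\log n+\sigma/4\le\sigma/2.\]

Otherwise, let $\Sigma_M=\Sigma$ and use Lemma \ref{lem:recover}(i). Now $r\ge n/(28A)$, and $Asn^{-6/5}\log n\le A\sigma n^{-1/5}\log n\le r$. Therefore
\[2|c|\le(112A+4)r+\frac{2Ag}\ell\log n\le r\log\frac\ell2+\frac g2\log n\le\log|\Sigma_M|.\]
This proves the claim.

The pair $(M[\cS],c)$ determines $\Gamma$, and hence it determines $M$ and $\cS$. Let $\mathbb M_n$ be the set of all matroids on $[n]$. The number of admissible matroids that are not shallow is then
\[\sum_M\sum_{\cS\in\Sigma_M}\frac1{|\Sigma_M|}\le\sum_{M'\in\mathbb M_n}\ \sum_{|c|\ge n}4^{-|c|}=2^{1-n}|\mathbb M_n|.\qedhere\]
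\end{proof}

Almost all matroids are admissible. By Proposition \ref{prop:rare}, almost all matroids are therefore shallow and have rank between $n/3$ and $2n/3$. Theorem \ref{thm:shallow} applies to all of these once $n$ is large, and Theorem \ref{thm:main} follows. \qed

\end{document}
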